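\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stable descent polynomials]{On stable descent polynomials of separable permutations in all dimensions}
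\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The descent polynomial of separable permutations is $\gamma$-positive by a theorem of Fu, Lin and Zeng, and real-rooted by a recent theorem of Zhang. We prove a multivariate extension to every dimension: the polynomial counting separable tuples of permutations by their descent types is stable, and it is positive in the elementary symmetric polynomials. The same holds for guillotine partitions of a box counted by the directions of their cuts. The proof uses equal-weight quadrature to reduce stability to Rolle's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The unimodality of a combinatorial polynomial is often explained by the location of its zeros; see the surveys of Br\"and\'en~\cite{bran} and Wagner~\cite{wag}. A real polynomial in several variables is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. In one variable this means that all zeros are real. A symmetric polynomial is \emph{$e$-positive} if it is a polynomial with nonnegative integer coefficients in the elementary symmetric polynomials $e_1,e_2,\ldots$. For a homogeneous polynomial $p(a_1,a_2)$ we have $e_1=1+t$ and $e_2=t$ at $(1,t)$, so $e$-positivity is the familiar \emph{$\gamma$-positivity} of $p(1,t)$.

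Let $\Sym_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, and let $\des(\sigma)$ count the indices $i\in[n-1]$ with $\sigma_i>\sigma_{i+1}$. For $\rho\in\Sym_i$ and $\rho'\in\Sym_j$, the \emph{direct sum} $\rho\oplus\rho'$ is the concatenation of $\rho$ and $\rho'$ with $i$ added to the entries of $\rho'$. The \emph{skew sum} $\rho\ominus\rho'$ is their concatenation with $j$ added to the entries of $\rho$. The permutations generated from $1$ by these operations are called \emph{separable}; they are the ones avoiding $2413$ and $3142$.

The main theorem of Fu, Lin and Zeng~\cite[Theorem 1.1]{flz} says that
$$
S_n(t)=\sum_{\sigma\in\Sym_n(2413,3142)}t^{\des(\sigma)}
$$
is $\gamma$-positive, with $\gamma$-coefficients that count separable permutations without double descents. They conjectured that $S_n(t)$ and the descent polynomial of derangements are real-rooted. Both parts were settled in 2026. Alexandersson~\cite{ale} treated derangements. As reported in~\cite{ale}, Zhang~\cite{zha} proved that $S_n(t)$ has simple negative zeros, which strictly interlace those of $S_{n+1}(t)$. We show that the $\gamma$-positivity and the real-rootedness of $S_n(t)$ are the two-variable case of a theorem in arbitrarily many variables.

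For $J\subseteq[d]$, let $\oplus_J$ be the operation on $d$-tuples of permutations of a common length that acts as $\ominus$ in the coordinates $j\in J$ and as $\oplus$ in the others. A tuple $\bs=(\sigma^1,\ldots,\sigma^d)\in\Sym_n^d$ is \emph{separable} if it is generated from $(1,\ldots,1)$ by these $2^d$ operations. Such tuples are the separable $(d+1)$-permutations of Asinowski and Mansour~\cite{am}, and we write $\Sep_n^d$ for the set of those of length $n$. The \emph{descent type} of $\bs$ at $i\in[n-1]$ is
$$
J_i(\bs)=\{j\in[d]:\sigma^j_i>\sigma^j_{i+1}\}.
$$

\begin{theorem}\label{thm:perm}
For all $d\geq1$ and $n\geq1$, the polynomial
\begin{equation}\label{eq:types}
\sum_{\bs\in\Sep_n^d}\ \prod_{i=1}^{n-1}a_{J_i(\bs)}
\end{equation}
in the $2^d$ variables $a_J$, $J\subseteq[d]$, is symmetric, $e$-positive and stable.
\end{theorem}

We prove a sharper statement, in which the number of variables need not be a power of two. A \emph{$k$-coloured di-sk tree} is a rooted binary tree, possibly empty, whose nodes have colours in $[k]$ and in which every right child differs in colour from its parent. For $k=2$ these are the di-sk trees of~\cite{flz}. Give a node of colour $j$ the weight $a_j$, and a tree the product of the weights of its nodes. With $\ba=(a_1,\ldots,a_k)$, let $S_n(\ba)$ be the total weight of the trees with $n-1$ nodes, and put
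$$
S=\sum_{n\geq1}S_n(\ba)z^n,\qquad S_{n,r}(\ba)=[z^n]S^r.
$$
Thus $S_{n,1}=S_n$, and $S_{n,r}$ counts sequences of $r$ trees with $n-r$ nodes in all. For instance,
\begin{align*}
&S_2=e_1,\qquad S_3=e_1^2+2e_2,\qquad S_4=e_1^3+7e_1e_2+3e_3,\\
&S_5=e_1^4+16e_1^2e_2+10e_2^2+14e_1e_3+4e_4.
\end{align*}
At $\ba=(1,t)$ these are the $\gamma$-expansions of $S_n(t)$. For $k=2^d$ the polynomial $S_n(\ba)$ is~\eqref{eq:types}; see Proposition~\ref{prop:bij}.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $n>r\geq1$. Let $\bx,\by\in\R^k$, where $\by$ is nonzero and has nonnegative entries. Then
$$
\tau\longmapsto S_{n,r}(\bx+\tau\by)
$$
has degree $n-r$ and only real zeros, and these are simple unless $\bx$ is a multiple of $\by$. In particular, $S_{n,r}(\ba)$ is stable.
\end{theorem}

\begin{corollary}\label{cor:des}
For $n\geq2$, the joint descent polynomial
$$
\sum_{\bs\in\Sep_n^d}t_1^{\des(\sigma^1)}\cdots t_d^{\des(\sigma^d)}
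$$
does not vanish if the $t_j$ are nonzero complex numbers with $\sum_j|\arg t_j|<\pi$. For any fixed $t_2,\ldots,t_d>0$, it has $n-1$ simple negative zeros as a polynomial in $t_1$.
\end{corollary}

A \emph{guillotine partition} of a $k$-dimensional box is obtained by cutting it recursively with hyperplanes orthogonal to the axes. Ackerman, Barequet, Pinter and Romik~\cite{abpr} showed that the structurally different guillotine partitions correspond to $k$-coloured di-sk trees, a cut orthogonal to the $j$th axis becoming a node of colour $j$; see also~\cite{am}. So the coefficient $g(\alpha)$ of $a_1^{\alpha_1}\cdots a_k^{\alpha_k}$ in $S$ at $z=1$ counts the partitions with $\alpha_j$ cuts in direction $j$ for each $j$.

\begin{corollary}\label{cor:guil}
Let $\varepsilon_1,\ldots,\varepsilon_k$ be the unit vectors. If $i\neq j$ and $\alpha_i,\alpha_j\geq1$, then
$$
g(\alpha)^2\geq\Bigl(1+\frac1{\alpha_i}\Bigr)\Bigl(1+\frac1{\alpha_j}\Bigr)\,g(\alpha+\varepsilon_i-\varepsilon_j)\,g(\alpha-\varepsilon_i+\varepsilon_j).
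$$
\end{corollary}

\begin{remark}
The case $k=2$, $r=1$ of Theorem~\ref{thm:main} is Zhang's theorem on simple negative zeros. Our proof does not use that theorem, and it does not give his interlacing statement; see Section~\ref{sec:final}. We know of no earlier stability result for $k\geq3$. The $e$-positivity in Theorem~\ref{thm:perm} is the easy part, and it follows from a classical identity.
\end{remark}

The proof of stability runs as follows. We add a variable $a_0$ and show that, as a polynomial in $a_0$, the enumerator is an $n$th derivative of a polynomial of degree $N=2n-r$. Only the first $n-r$ power sums of the zeros of this polynomial affect the derivative, and they are moments of a positive measure on an interval. We find $N$ real numbers with the same power sums and apply Rolle's theorem.

Section~\ref{sec:trees} contains the bijection with trees and the generating function. Section~\ref{sec:quad} gives two lemmas on quadrature. The theorems and corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} lists some open problems.

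\section{From separable tuples to coloured di-sk trees}\label{sec:trees}

The following bijection is that of~\cite{flz} for $d=1$, and essentially that of~\cite{am} in general. We repeat the construction in order to follow the descents. The \emph{in-order} of a binary tree lists its left subtree, then its root, then its right subtree.

\begin{proposition}\label{prop:bij}
There is a bijection from $\Sep_n^d$ to the di-sk trees with $n-1$ nodes coloured by subsets of $[d]$, such that the $i$th node in in-order of the image of $\bs$ has colour $J_i(\bs)$.
\end{proposition}

\begin{proof}
For $n=1$ take the empty tree. Let $n\geq2$. In any decomposition $\bs=\bs'\oplus_J\bs''$ we have $J=\{j:\sigma^j_1>\sigma^j_n\}$, so $J$ depends only on $\bs$. Both factors are separable, because deleting a position and standardizing preserves separability, as one sees by induction.

The operation $\oplus_J$ is associative, and two decompositions of $\bs$ have a common refinement. Hence exactly one decomposition has a right factor $\bs''$ that is not itself a $\oplus_J$-sum, namely the one with $\bs''$ shortest. Send $\bs$ to the tree with root colour $J$ whose left and right subtrees are the images of $\bs'$ and $\bs''$. The condition on $\bs''$ says precisely that the root has no right child of colour $J$, so by induction the map is a bijection. The descent types of $\bs$ are those of $\bs'$, followed by $J$, followed by those of $\bs''$.
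\end{proof}

Put
$$
f(u)=1-\sum_{j=1}^k\frac{a_ju}{1+a_ju},\qquad E(u)=\prod_{j=1}^k(1+a_ju)=\sum_{i\geq0}e_iu^i.
$$

\begin{proposition}\label{prop:gf}
For $n\geq r\geq1$, the polynomial $S_{n,r}(\ba)$ is symmetric and $e$-positive, and
\begin{equation}\label{eq:lagr}
S_{n,r}(\ba)=\frac rn\,[u^{n-r}]f(u)^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S^{(j)}$ be the part of $S$ coming from trees with root colour $j$. Removing the root gives $S^{(j)}=a_jS(S-S^{(j)})$, so $S^{(j)}=a_jS^2/(1+a_jS)$. Since $S=z+\sum_jS^{(j)}$, we get $z=Sf(S)$, and~\eqref{eq:lagr} follows by Lagrange inversion.

From $f=1-uE'/E$ we obtain
\begin{equation}\label{eq:smirnov}
f(u)=\frac{1-\sum_{i\geq2}(i-1)e_iu^i}{E(u)},
\end{equation}
the identity behind the $e$-positivity of the chromatic symmetric function of a path~\cite{sta}. Therefore
$$
S=zE(S)+\sum_{i\geq2}(i-1)e_iS^{i+1}.
$$
Comparing coefficients shows by induction that every $S_n$ is $e$-positive, and hence so is every $S_{n,r}$.
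\end{proof}

\section{Equal-weight quadrature}\label{sec:quad}

Write $\R_m[x]$ for the real polynomials of degree at most $m$, where $m\geq1$. The first lemma is Kane's criterion~\cite[Proposition 20]{kane}, stated for a linear functional; see also Gilboa and Peled~\cite[Proposition 2.1]{gp}. We give a version of Kane's topological proof.

\begin{lemma}\label{lem:kane}
Let $I$ be a compact interval of positive length and $N$ a positive integer. Let $\Lambda$ be a linear functional on $\R_m[x]$ with $\Lambda(1)=N$. Suppose that
\begin{equation}\label{eq:kane}
\Lambda(p)>\frac12\int_I|p'(x)|\,dx
\end{equation}
for every nonzero $p\in\R_m[x]$ that is nonnegative on $I$. Then there are $\xi_1,\ldots,\xi_N\in I$ such that $\Lambda(p)=\sum_ip(\xi_i)$ for all $p\in\R_m[x]$.
\end{lemma}

\begin{proof}
Let $\delta$ be a positive continuous probability density on $I$, with distribution function $\Delta$. Put $\xi_i(\delta)=\Delta^{-1}((i-\frac12)/N)$ and $K(x)=\#\{i:\xi_i(\delta)\leq x\}$. The function $K-N\Delta$ vanishes at the ends of $I$ and has absolute value at most $\frac12$. Integration by parts gives
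\begin{equation}\label{eq:quant}
\sum_{i=1}^Np(\xi_i(\delta))\geq N\int_Ip\,\delta\,dx-\frac12\int_I|p'|\,dx.
\end{equation}

Give $V=\ker\Lambda$ an inner product, and let $p$ lie on its unit sphere. Then $p$ is not constant, and~\eqref{eq:kane} applied to $\max_Ip-p$ yields $N\max_Ip>\frac12\int_I|p'|$. So the right side of~\eqref{eq:quant} is positive for some $\delta$ concentrated near a maximum of $p$. This condition is open in $p$ and convex in $\delta$. A finite partition of unity on the sphere therefore gives densities $\delta_p$, continuous in $p$, for which the right side of~\eqref{eq:quant} is positive. Extend them to the unit ball by $\delta_{tp}=t\delta_p+(1-t)\delta_0$, where $\delta_0$ is the uniform density.

All these densities lie in the convex hull of finitely many positive ones, so the points $\xi_i(\delta_p)$ depend continuously on $p$. Define a continuous map $X$ from the ball to $V$ by
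$$
\langle X(p),q\rangle=\sum_iq(\xi_i(\delta_p))\qquad(q\in V).
$$
On the sphere $\langle X(p),p\rangle>0$. Hence $X$ has a zero, since otherwise $-X/\|X\|$ would contradict Brouwer's fixed point theorem. At this zero the required identity holds on $V$. It also holds for constants, and thus on all of $\R_m[x]$.
\end{proof}

In~\cite{gp} the criterion is combined with the classical $L^1$ Bernstein inequality $\int|p'|\leq m\int|p|$. That constant is too large for our purpose. We need the best constant for nonnegative polynomials, which is attained by $1+\cos m\theta$. We include a proof, without claiming priority for the inequality.

\begin{lemma}\label{lem:bern}
Every nonnegative trigonometric polynomial $p$ of degree at most $m$ satisfies
$$
\int_0^{2\pi}|p'(\theta)|\,d\theta\leq\frac{2m}{\pi}\int_0^{2\pi}p(\theta)\,d\theta.
$$
\end{lemma}

\begin{proof}
All integrals are over a period. By compactness, $\int|p'|$ has a maximum $C>0$ among the nonnegative $p$ of degree at most $m$ with $\int p=1$. Take a maximizer $p$, translated so that its largest value is $p(0)$. Since $p'(0)=0$, the function
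$$
q(\theta)=p'(\theta)\cot(\theta/2)
$$
is a trigonometric polynomial of degree at most $m$. It satisfies $q(0)=2p''(0)$ and vanishes at the other critical points of $p$ on the circle.

Let $\epsilon$ be small and of either sign. On a fixed neighbourhood of $0$ we have $p+\epsilon q>0$. Outside it, Taylor's formula gives
$$
p(\theta)+\epsilon q(\theta)=p\bigl(\theta+\epsilon\cot(\theta/2)\bigr)+O(\epsilon^2)
$$
uniformly. So $p_\epsilon=p+\epsilon q+M\epsilon^2$ is nonnegative for a suitable constant $M$.

The local maxima and minima of $p$ alternate around the circle. For any smooth periodic function $F$, the integral $\int|F'|$ is at least twice the sum of the values of $F$ at these maxima minus twice the sum of its values at these minima. Equality holds for $F=p$. Taking $F=p_\epsilon$, we get
$$
C+4\epsilon p''(0)\leq\int|p_\epsilon'|\leq C\int p_\epsilon=C+C\epsilon\int q+O(\epsilon^2).
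$$
Hence $4p''(0)=C\int q$.

Now $G(\theta)=(p(0)-p(\theta))/\sin^2(\theta/2)$ is a nonzero, nonnegative trigonometric polynomial of degree at most $m-1$. We have $G(0)=-2p''(0)$, and integration by parts gives $\int q=-\frac12\int G$. Thus $C=4G(0)/\int G$. By the Fej\'er--Riesz theorem, $G=|\sum_{j=0}^{m-1}c_je^{ij\theta}|^2$ for some complex numbers $c_j$. The Cauchy--Schwarz inequality gives $G(0)\leq m\sum|c_j|^2=\frac m{2\pi}\int G$, and so $C\leq2m/\pi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n>r\geq1$ and put
$$
m=n-r,\qquad N=m+n,\qquad\text{so that }N>2m.
$$
We introduce a further variable $a_0$ and set
$$
P(a_0,\ba)=[u^m]\bigl(f(u)-a_0u\bigr)^{-n}.
$$
This polynomial is homogeneous of degree $m$, and $S_{n,r}(\ba)=\frac rnP(0,\ba)$ by~\eqref{eq:lagr}. The main step is the following.

\begin{proposition}\label{prop:key}
If $\ba\in\R^k$ has at least two nonzero entries, then $a_0\mapsto P(a_0,\ba)$ has $m$ distinct real zeros.
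\end{proposition}

Zero entries do not contribute to $f$. Until the proposition is proved, we therefore assume that $k\geq2$ and that $a_1,\ldots,a_k$ are nonzero real numbers. Define
$$
\psi(w)=w+\sum_{j=1}^k\frac{a_j^2}{w+a_j},\qquad \cL(p)=\frac1{2\pi i}\oint p(\psi(w))\frac{dw}w.
$$
Here $p$ is a polynomial, and $\oint$ always denotes integration over a sufficiently large circle.

\subsection{A star-shaped curve}

We represent $\cL$ by an integral along a curve on which $\psi$ is real. This is the curve that Biane~\cite{bia} used to study free convolution with a semicircle law. In our case it is star-shaped, because the residue of $\psi$ at $-a_j$ is at least $a_j^2$. Put
$$
v_j=\frac{a_j}{w+a_j},\qquad B=\sum_j|v_j|^2,\qquad Z=\sum_j|v_j|^2(1-v_j).
$$
Note that $1-v_j=w/(w+a_j)$. For $w=Re^{i\phi}$, direct calculation gives
\begin{equation}\label{eq:basic}
\Im\psi=(1-B)\Im w,\qquad\psi'=1-\sum_jv_j^2,\qquad R\,\frac{\partial B}{\partial R}=-2\Re Z.
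\end{equation}

Suppose that $B(w)=1$. Then $|v_j|<1$ for all $j$, since $k\geq2$. So $|Z-1|\leq\sum_j|v_j|^3<1$, and therefore
\begin{equation}\label{eq:Z}
\Re Z>0,\qquad\Re(1/Z)>\tfrac12.
\end{equation}
Moreover $\bar v_j-v_j=2ia_j\Im w/|w+a_j|^2$, so that
\begin{equation}\label{eq:wpsi}
w\psi'(w)=w\sum_jv_j(\bar v_j-v_j)=2i(\Im w)Z.
\end{equation}

Along each ray from the origin, $B$ is a continuous function with values in $(0,\infty]$ that starts at $k>1$ and tends to $0$. By~\eqref{eq:basic} and~\eqref{eq:Z}, its derivative is negative wherever $B=1$. Hence the ray contains exactly one point
$$
w(\phi)=R(\phi)e^{i\phi}
$$
with $B=1$. The function $R$ is smooth by the implicit function theorem, and it is even and $2\pi$-periodic. The interior of the resulting Jordan curve is $\{B>1\}$, which contains $0$ and all the points $-a_j$. Put
$$
x(\phi)=\psi(w(\phi)),\qquad h(\phi)=\Im w(\phi),\qquad x_-=x(\pi),\qquad x_+=x(0).
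$$
By~\eqref{eq:basic}, the function $x(\phi)$ is real and even.

\begin{lemma}\label{lem:speed}
For $0<\phi<\pi$ we have $0<-x'(\phi)<4h(\phi)$.
\end{lemma}

\begin{proof}
By the chain rule and~\eqref{eq:wpsi}, we have $x'=2ihZ\,(R'/R+i)$. Divide by $2ihZ$ and take imaginary parts. This gives $-x'\Re(1/Z)=2h$, and the claim follows from~\eqref{eq:Z}.
\end{proof}

In particular, $x$ maps $[0,\pi]$ bijectively onto $I=[x_-,x_+]$.

\begin{lemma}\label{lem:height}
For $0<\phi<\pi$ we have $2h(\phi)\leq\sqrt{(x(\phi)-x_-)(x_+-x(\phi))}$.
\end{lemma}

\begin{proof}
Let $D=\{w:\Im w>0,\ B(w)<1\}$. By~\eqref{eq:basic}, $\psi$ maps $D$ into the upper half-plane. The boundary of $D$ consists of the arc $w([0,\pi])$ and two real rays. On these rays $\psi'=1-B\geq0$, so $\psi$ maps them into $[x_+,\infty)$ and $(-\infty,x_-]$.

Let $s(\zeta)=\sqrt{(\zeta-x_-)(\zeta-x_+)}$ be the branch on the closed upper half-plane with $s(\zeta)\sim\zeta$ at infinity. It is real on $\R\setminus I$ and equals $i\sqrt{(\zeta-x_-)(x_+-\zeta)}$ on $I$. For $\lambda>1$ put
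$$
U(w)=\lambda\Im\bigl(s(\psi(w))-\psi(w)\bigr)+2\Im\bigl(\psi(w)-w\bigr).
$$
This function is harmonic in $D$ and continuous on its closure. It vanishes on the two rays and tends to $0$ at infinity.

Suppose that $U$ takes a negative value. By the minimum principle, its minimum is attained at some $w(\phi)$ with $0<\phi<\pi$. At this point $\psi'\neq0$ by~\eqref{eq:wpsi}, and $|\psi'-1|\leq B=1$. Thus $\Re(1/\psi')\geq\frac12$. Let $\omega$ be the local inverse of $\psi$, and write $x=x(\phi)$. By~\eqref{eq:basic}, we have $\omega(x+i\eta)\in D$ for small $\eta>0$. Since $s'(x)$ is purely imaginary,
$$
\frac{d}{d\eta}U(\omega(x+i\eta))\Big|_{\eta=0^+}=-\lambda+2-2\Re\omega'(x)\leq1-\lambda<0.
$$
This contradicts minimality, so $U\geq0$. On the arc,
$$
U=\lambda\sqrt{(x-x_-)(x_+-x)}-2h,
$$
and it remains to let $\lambda\to1$.
\end{proof}

\begin{lemma}\label{lem:var}
If $p\in\R_m[x]$ is nonzero and nonnegative on $I$, then
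$$
N\cL(p)>\frac12\int_I|p'(x)|\,dx.
$$
\end{lemma}

\begin{proof}
Move the contour defining $\cL$ to the curve $w(\phi)$, on which $dw/w=(R'/R+i)\,d\phi$. Since $R'/R$ is odd and $x$ is even,
$$
\cL(p)=\frac1\pi\int_0^\pi p(x(\phi))\,d\phi.
$$
Lemmas~\ref{lem:speed} and~\ref{lem:height} now give
$$
\cL(p)\geq\frac1\pi\int_0^\pi p(x(\phi))\frac{-x'(\phi)}{4h(\phi)}\,d\phi\geq\frac1{2\pi}\int_I\frac{p(x)\,dx}{\sqrt{(x-x_-)(x_+-x)}}>0.
$$
Substitute $x=\frac12(x_++x_-)+\frac12(x_+-x_-)\cos\theta$. This turns $p$ into an even nonnegative trigonometric polynomial of degree at most $m$. By Lemma~\ref{lem:bern},
$$
\int_I|p'(x)|\,dx\leq\frac{2m}\pi\int_I\frac{p(x)\,dx}{\sqrt{(x-x_-)(x_+-x)}}\leq4m\,\cL(p).
$$
The claim follows because $N>2m$.
\end{proof}

\subsection{Real zeros in the extra variable}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $\mu=(\mu_1,\ldots,\mu_m)\in\R^m$, define $b_0=1,b_1,\ldots,b_m$ and a polynomial $Q_\mu$ by
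\begin{align*}
\exp\Bigl(-\sum_{j=1}^m\frac{\mu_j}{j}u^j\Bigr)&=\sum_{j=0}^mb_ju^j+O(u^{m+1}),\\
Q_\mu(c)&=\frac{d^n}{dc^n}\sum_{j=0}^mb_jc^{N-j}.
\end{align*}
The relations between the $\mu_j$ and the $b_j$ are triangular. So $\mu\mapsto Q_\mu$ is a homeomorphism from $\R^m$ onto the real polynomials of degree $m$ with leading coefficient $N!/m!$.

We first identify $P$ with one of these polynomials. Put $c=a_0+a_1+\cdots+a_k$. Then $f(1/w)-a_0/w=(\psi(w)-c)/w$, and hence
$$
P(a_0,\ba)=\frac1{2\pi i}\oint\frac{w^{N-1}\,dw}{(\psi(w)-c)^n}.
$$
Let $\omega(x)=x+O(1/x)$ be the inverse of $\psi$ near infinity. Substituting $w=\omega(x)$ and integrating by parts, we obtain
\begin{equation}\label{eq:faber}
P(a_0,\ba)=\frac nN\cdot\frac1{2\pi i}\oint\frac{\omega(x)^N\,dx}{(x-c)^{n+1}}.
\end{equation}
The same substitution in the definition of $\cL$ shows that $\omega'/\omega=\sum_{j\geq0}\cL(x^j)x^{-j-1}$. Consequently
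$$
\omega(x)^N=x^N\exp\Bigl(-\sum_{j\geq1}\frac{\mu^*_j}{jx^j}\Bigr),\qquad\mu^*_j=N\cL(x^j).
$$
Terms of $\omega^N$ of degree less than $n=N-m$ contribute nothing to~\eqref{eq:faber}. With $\mu^*=(\mu_1^*,\ldots,\mu_m^*)$, Cauchy's formula gives
\begin{equation}\label{eq:PQ}
P(a_0,\ba)=\frac{Q_{\mu^*}(c)}{N\,(n-1)!}.
\end{equation}

Next, let $\Lambda_\mu$ be the functional on $\R_m[x]$ with $\Lambda_\mu(1)=N$ and $\Lambda_\mu(x^j)=\mu_j$. Since $\cL(1)=1$, Lemma~\ref{lem:var} says that $\Lambda_{\mu^*}$ satisfies~\eqref{eq:kane}. The polynomials of unit norm that are nonnegative on $I$ form a compact set, so~\eqref{eq:kane} holds for all $\mu$ near $\mu^*$. For such $\mu$, Lemma~\ref{lem:kane} provides real numbers $\xi_1,\ldots,\xi_N$ with $\sum_i\xi_i^j=\mu_j$ for $1\leq j\leq m$. Then $\prod_i(c-\xi_i)$ differs from $\sum_{j=0}^mb_jc^{N-j}$ by a polynomial of degree less than $n$. Therefore
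$$
Q_\mu(c)=\frac{d^n}{dc^n}\prod_{i=1}^N(c-\xi_i),
$$
which is real-rooted by Rolle's theorem.

We have shown that every real polynomial of degree $m$ that is close to $Q_{\mu^*}$ and has the same leading coefficient is real-rooted. If $Q_{\mu^*}$ had a factor $(c-c_0)^2$, replacing it by $(c-c_0)^2+\epsilon$ with small $\epsilon>0$ would contradict this. So the zeros of $Q_{\mu^*}$ are real and simple, and~\eqref{eq:PQ} finishes the proof.
\end{proof}

\subsection{From one direction to all positive directions}

A real homogeneous polynomial $F$ is \emph{hyperbolic} with respect to a real vector $\mathbf v$ if $F(\mathbf v)\neq0$ and $\tau\mapsto F(\bx+\tau\mathbf v)$ is real-rooted for every real $\bx$. We use the following theorem of G{\aa}rding~\cite{gar}; see also~\cite{ren}. If $F$ is hyperbolic with respect to $\mathbf v$, then it is hyperbolic with respect to every vector in the connected component of $\{F\neq0\}$ that contains $\mathbf v$.

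\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficient of $a_0^m$ in $P$ is $\binom{N-1}m>0$. The vectors with at least two nonzero entries are dense in $\R^k$. By Proposition~\ref{prop:key} and continuity of zeros, $P$ is therefore hyperbolic with respect to $(1,0,\ldots,0)$.

By~\eqref{eq:smirnov},
$$
\frac1{f(u)-a_0u}=\frac{E(u)}{1-a_0uE(u)-\sum_{i\geq2}(i-1)e_iu^i},
$$
so $P$ has nonnegative coefficients. For $j\geq1$ the coefficient of $a_j^m$ is $\binom nm>0$. Thus $P$ is positive on the connected set $\R_{\geq0}^{k+1}\setminus\{0\}$. By G{\aa}rding's theorem, $P$ is hyperbolic with respect to $(0,\by)$. In particular, $S_{n,r}(\bx+\tau\by)=\frac rnP(0,\bx+\tau\by)$ has degree $m$ and only real zeros. Since $\tau=i$ is not a zero, $S_{n,r}$ is stable.

Suppose now that $\bx$ is not a multiple of $\by$. Let $\tau_0$ be a zero, of multiplicity $l$, and put $\bb=\bx+\tau_0\by\neq0$. The vector $\bb$ has at least two nonzero entries, since otherwise $P(0,\bb)=\binom nmb_j^m\neq0$ for its only nonzero entry $b_j$. By Proposition~\ref{prop:key}, the number $\kappa=(\partial P/\partial a_0)(0,\bb)$ is nonzero. Write $P(0,\bb+\tau\by)=\kappa'\tau^l+O(\tau^{l+1})$ with $\kappa'\neq0$. As $\epsilon\to0^+$,
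$$
\epsilon^{-l}P(\pm\epsilon^l,\bb+\epsilon\tau\by)\longrightarrow\kappa'\tau^l\pm\kappa
$$
locally uniformly in $\tau$. The polynomials on the left are real-rooted by hyperbolicity. By Hurwitz's theorem both limits are real-rooted, which forces $l=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The case $n=1$ is trivial. For $n\geq2$, Proposition~\ref{prop:bij} identifies~\eqref{eq:types} with $S_n(\ba)$ for $k=2^d$. Apply Proposition~\ref{prop:gf} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:des}]
The joint descent polynomial is~\eqref{eq:types} at $a_J=\prod_{j\in J}t_j$. If $\sum_j|\arg t_j|<\pi$, all the $a_J$ lie in an open half-plane bounded by a line through $0$. The first claim follows from stability and homogeneity.

If $t_2,\ldots,t_d>0$, then $\ba=\bx+t_1\by$, where $\bx$ and $\by$ are nonzero nonnegative vectors with disjoint supports. Theorem~\ref{thm:main} gives $n-1$ simple real zeros. They are negative because $S_n(\bx+t_1\by)>0$ for $t_1\geq0$.
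\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:guil}]
Take $n=1+\sum_l\alpha_l$. For each $l\neq i,j$, differentiate $S_n(\ba)$ exactly $\alpha_l$ times in $a_l$ and set $a_l=0$. Then set $a_j=1$. Each of these operations gives a stable polynomial or zero~\cite[Lemma 2.4]{wag}. We arrive at a real-rooted or zero polynomial in $a_i$ of degree at most $\alpha_i+\alpha_j$. Up to a common positive factor, its coefficients are the numbers $g(\alpha+s\varepsilon_i-s\varepsilon_j)$ for $-\alpha_i\leq s\leq\alpha_j$. Newton's inequalities give the claim.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

One cannot replace the type variables $a_J$ in Theorem~\ref{thm:perm} by one variable for each coordinate. For $d=2$ and $n=3$, the joint descent polynomial of Corollary~\ref{cor:des} at $t_1=t_2=t$ is
$$
1+8t+10t^2+8t^3+t^4.
$$
It vanishes when $t+1/t=2\sqrt2-4$, and such $t$ are not real. So the joint descent polynomial is not stable in general.

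Our argument treats each $n$ separately, and it does not compare the zeros of $S_n$ with those of $S_{n+1}$. We expect the following extension of Zhang's interlacing theorem, but we have not proved it.

\begin{conjecture}
For all $k\geq3$ and $n\geq1$, the polynomial $S_{n+1}(\ba)+yS_n(\ba)$ is stable in $a_1,\ldots,a_k,y$.
\end{conjecture}

Finally, for $d=1$ the coefficients in the $e$-expansion of~\eqref{eq:types} count separable permutations without double descents~\cite{flz}. It would be interesting to describe them for all $d$ by a similar condition on consecutive descent types.

\end{document}
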